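\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\d{{\rm d}}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\bB{\mathbf B}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ran}{Ran}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The sharp gauge for observability]{Observability inequality, the sharp Hausdorff gauge and heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
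We determine the Hausdorff gauge that governs observability of the heat equation on a bounded domain of $\R^d$, $d\ge1$. Every set of positive content for the endpoint gauge $F_*(r)=r^{d-1}(\log\frac1r)^{-1/2}$ is observable in every positive time. Conversely, if a regular gauge $G$ is not $O(F_*)$, then every ball in the domain contains a compact set of positive $G$-content which is observable in no time. Both statements allow real-analytic coefficients. On the whole space the endpoint fails. There we find the exact condition, $G=o(F_*)$, when $d=1$, and a sufficient condition of Dini type in every dimension.

The proof of the endpoint case uses time analyticity to make an elliptic lifting of the solution small on a cylinder over the observation set. We then show that a fixed cylinder cannot be extremal for propagation of smallness at many different frequencies.
\end{abstract}
\maketitle
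\tableofcontents

\section{Introduction}

An observability inequality bounds the final state of a solution by its values on a prescribed set. We ask how small this set may be for the equation
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
\partial_tu=\dv(A(x)\nabla u),& t>0,\ x\in\Omega,\\
u=0,& t>0,\ x\in\partial\Omega,\\
u(0,\cdot)\in L^2(\Omega),
\end{array}\right.
\end{equation}
on a bounded domain $\Omega\subset\R^d$. The main example is $A=I$. A set $E\subset\Omega$ is \emph{observable at time $T$} if there is a constant $C_{obs}$ such that all solutions satisfy
\begin{equation}\label{obs}
\|u(T,\cdot)\|_{L^2(\Omega)}\le C_{obs}\int_0^T\sup_{x\in E}|u(t,x)|\,\d t .
\end{equation}

Observability from open sets is due to Lebeau and Robbiano \cite{LR} and to Fursikov and Imanuvilov \cite{FI}. Sets of positive measure were treated in \cite{AE,AEWZ}, and the corresponding sets for $\R^d$ were characterized in \cite{EV,WWZZ}. Burq and Moyano \cite{BM} reached sets of Hausdorff dimension slightly below $d$. Green, Le Balc'h, Martin and Orsoni \cite{GLMO} reached every dimension larger than $d-1$. Nodal sets of eigenfunctions show that dimension $d-1$ is not enough.

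Huang, Wang and Wang \cite{HWW} began the study of sets of dimension exactly $d-1$, using the gauges
\[
F_{\alpha,\beta}(r)=r^{d-1}\Big(\log\frac1r\Big)^{-\beta}\Big(\log\log\frac1r\Big)^{-\alpha},\qquad 0<r\le e^{-3}.
\]
For $A=I$ they proved that positive $F_{\alpha,\beta}$-content implies \eqref{obs} if $d=1$, $\beta=\frac12$, $\alpha>\frac32$, or if $d\ge2$, $\beta=\frac32$, $\alpha>\frac52$. Under the same conditions they treated thick subsets of $\R^d$. On an interval they gave counterexamples for $\beta<\frac12$. Very recently Xie \cite{Xie} proved \eqref{obs} for all $\beta>\frac12$ and all $d$, for smooth domains and analytic coefficients. He notes that his argument does not reach $\beta=\frac12$. The obstacle is that the gauge
\[
F_*(r):=F_{0,\frac12}(r)=r^{d-1}\Big(\log\frac1r\Big)^{-1/2}
\]
leads to a spectral inequality with constant $e^{C\lambda}$, and the dissipation $e^{-\lambda T}$ does not absorb this for small $T$.

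This leaves the following question: \emph{for exactly which gauges $G$ is every set of positive $G$-content observable?} For bounded domains and regular gauges we prove that the answer is $G=O(F_*)$, in every dimension. Thus the endpoint itself is admissible, with no iterated logarithm, and it cannot be multiplied by any unbounded factor. On the whole space the answer is different, since $F_*$ is not admissible there.

\section{Main results}

A \emph{gauge} is a continuous nondecreasing function $G:(0,\infty)\to(0,\infty)$ with $G(0+)=0$. Its Hausdorff content is
\[
c_G(E)=\inf\Big\{\sum_jG(\diam B_j):\ E\subset\bigcup_jB_j,\ B_j\text{ open balls}\Big\}.
\]
Whether $c_G(E)>0$ depends only on $G$ near $0$, so a gauge given near $0$ may be extended arbitrarily. A fixed dilation of $E$ changes $c_G(E)$ by at most a fixed factor. We call $G$ \emph{regular} if $G(r)=r^{d-1}h(r)$, where near $0$ the function $h(r)$ is nondecreasing and $h(r)/r$ is nonincreasing. The powers $r^s$ with $s>0$, $d-1\le s\le d$, are regular, and so is $F_{\alpha,\beta}$ for $\beta>0$, $\alpha\in\R$. We set
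\[
\kappa(G)=\limsup_{r\to0}\frac{G(r)}{F_*(r)},\qquad
\varepsilon_G(s)=\sup_{0<r\le2^{-s}}\frac{G(r)}{F_*(r)}\quad(s\ge5).
\]
The function $\varepsilon_G$ decreases to $\kappa(G)$. Solutions are taken to be real-valued, which is no restriction.

\subsection{The case of a bounded domain}
Let $A$ be real, symmetric, bounded, uniformly elliptic and real-analytic in $\Omega$. Let $P=-\dv(A\nabla\cdot)$ with the Dirichlet condition. We assume the classical spectral inequality: for every ball $B\subset\Omega$ there is $C>0$ such that
\begin{equation}\label{LR}
\|f\|_{L^2(\Omega)}\le e^{C\sqrt\lambda}\sup_B|f|\qquad\text{for all }\lambda\ge1,\ f\in\Ran\mathbf 1_{[0,\lambda]}(P).
\end{equation}
This is the only way the boundary enters. It holds if $\partial\Omega$ is smooth and $A\in C^\infty(\overline\Omega)$ \cite{LR,JL}. It also holds if $A=I$ and $\Omega$ is Lipschitz and locally star-shaped, for instance $C^1$ or convex \cite{AEWZ}.

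\begin{theorem}\label{main}
Let $d\ge1$ and let $G$ be a gauge.

$(i)$ If $\kappa(G)<\infty$, then every set $E\subset\Omega$ with $c_G(E)>0$ is observable at every time $T>0$.

$(ii)$ If $\kappa(G)=0$, then $C_{obs}$ can be chosen to depend only on $T,\Omega,A,G$, a compact subset of $\Omega$ containing $E$, and a positive lower bound for $c_G(E)$.

$(iii)$ If $G$ is regular and $\kappa(G)=\infty$, then every ball in $\Omega$ contains a compact set $E$ with $c_G(E)>0$ which is not observable at any time $T>0$.
\end{theorem}

\begin{corollary}
Let $\beta>0$ and $\alpha\in\R$. All subsets of $\Omega$ of positive $F_{\alpha,\beta}$-content are observable at all times if and only if either $\beta>\frac12$, or $\beta=\frac12$ and $\alpha\ge0$.
\end{corollary}

The uniformity in $(ii)$ is false for $G=F_*$ (Remark \ref{nonuniform}). A proof of the endpoint case must therefore use that $E$ is the same set at all frequencies.

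\begin{remark}[Strategy for Theorem \ref{main} $(i)$]
There are three steps.

\emph{Step 1: Propagation of smallness from a cylinder.} Consider solutions of an elliptic equation in $d+1$ variables which grow by a factor at most $e^N$. Let $e^{-M(N)}$ measure how small they can be on $K=E\times[-\frac12,\frac12]$. If $M(N)$ is large, then most of $K$ lies extremely close to a nodal set. By a theorem of Logunov and Malinnikova \cite{LM} on gradients, solutions of higher frequency cannot pack many nodal sheets into this thin layer. This gives $\sum_k4^{-k}M(2^k)<\infty$ (Proposition \ref{smallness}).

\emph{Step 2: A low-frequency inequality.} If a heat solution of frequency $N$ is small on $E$ during a time of order $N^{-2}M(8N)+N^{-1}$, then its elliptic lifting is small on $K$ (Lemma \ref{local}). This replaces the spectral inequality at a fixed time.

\emph{Step 3: Iteration.} By Step 1 these times are summable over dyadic $N$. The Lebeau--Robbiano method then applies, in the form given by Duyckaerts and Miller \cite{DM} and used in \cite{HWW}.
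\end{remark}

\subsection{The case of the whole space}
A set $E\subset\R^d$ is \emph{$G$-thick} if there are $\gamma,L>0$ such that $c_G(E\cap Q)\ge\gamma$ for every closed axis-parallel cube $Q$ of side $L$. Let $Q(z)$ be the closed unit cube centered at $z$. As in \cite{HWW}, we consider the inequality
\begin{equation}\label{obsR}
\|e^{T\Delta}f\|_{L^2(\R^d)}\le C_{obs}\int_0^T\cO_E(e^{t\Delta}f)\,\d t,\qquad
\cO_E(g)=\Big(\sum_{z\in\Z^d}\sup_{E\cap Q(z)}|g|^2\Big)^{1/2},
\end{equation}
for $f\in L^2(\R^d)$. The supremum over the empty set is $0$.

\begin{theorem}\label{whole}
Let $G$ be a gauge.

$(i)$ If $\sum_{k\ge3}\varepsilon_G(2^k)^2<\infty$, then \eqref{obsR} holds for every $G$-thick set and every $T>0$, with $C_{obs}$ depending only on $d,T,G,\gamma,L$.

$(ii)$ If $d=1$, the same conclusion holds as soon as $\kappa(G)=0$.

$(iii)$ If $G$ is regular and $\kappa(G)>0$, then for every $T>0$ there is a closed $G$-thick set for which \eqref{obsR} fails.
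\end{theorem}

\begin{remark}
Part $(i)$ covers $F_{\alpha,1/2}$ for $\alpha>\frac12$. For $d=1$, parts $(ii)$ and $(iii)$ give a necessary and sufficient condition on regular gauges. For $d\ge2$ our result on the whole space is not complete: we do not decide the case of $F_{\alpha,1/2}$ with $0<\alpha\le\frac12$.
\end{remark}

\section{Propagation of smallness from a cylinder}\label{sec3}

Put $n=d+1$. We write $B_r$ and $\bB_r$ for the open balls of radius $r$ about the origin in $\R^d$ and $\R^n$. Dyadic cubes are half-open. In this section $A$ is analytic and positive definite near $\overline{B_4}$, $\kappa(G)<\infty$, and $E\subset\overline{B_{1/2}}$ is compact with $c_G(E)\ge\gamma>0$. Constants depend only on $d,A,G,\gamma$.

For $N\ge1$, let $\cU(N)$ be the set of real solutions of
\begin{equation}\label{ell}
\dv_x(A(x)\nabla_xU)+\partial_y^2U=0\quad\text{in }\bB_4
\end{equation}
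with $\sup_{\bB_4}|U|\le1$ and $\sup_{\bB_1}|U|\ge e^{-N}$. Let $K=E\times[-\frac12,\frac12]\subset\bB_1$ and
\[
M(N)=\sup_{U\in\cU(N)}\log\frac1{\sup_K|U|}\in[0,\infty].
\]
The function $M$ is nondecreasing.

\begin{proposition}\label{smallness}
There are $C$ and $j_0$ such that, for all $j\ge j_0$,
\begin{equation}\label{sum}
\sum_{k\ge j}4^{-k}M(2^k)\le C\big(\varepsilon_G(2^j)^2+2^{-j/2}\big).
\end{equation}
\end{proposition}

\subsection{Three known facts}
Let $U$ solve \eqref{ell} with $|U|\le1$.

First, by interior analyticity \cite{MN}, $|\partial^\mu U|\le C^{|\mu|+1}\mu!$ on $\bB_3$ for all multi-indices $\mu$. Hence there is $r_0\in(0,1)$ such that, for $X\in\bB_2$ and each coordinate vector $e_i$, the function $\zeta\mapsto U(X+\zeta e_i)$ is holomorphic and bounded by $C$ for $|\zeta|\le r_0$.

Second, we use the following case of \cite[Theorem 5.1]{LM}. For each $m>0$ there are $C,\theta>0$ such that, if $W\subset\bB_1$ has $(n-1)$-dimensional Hausdorff content at least $m$, then
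\begin{equation}\label{grad}
\sup_{\bB_1}|\nabla U|\le C\big(\sup_W|\nabla U|\big)^\theta\big(\sup_{\bB_3}|\nabla U|\big)^{1-\theta}.
\end{equation}

Third, Frostman's lemma \cite[Chapter II]{Ca} gives a measure $\mu$ on $E$ with $\mu(E)\ge c\gamma$ and $\mu(B)\le G(\diam B)$ for all balls $B$. Let $\nu$ be the probability measure $\mu(E)^{-1}\mu\otimes\d y$ on $K$. Every dyadic cube $q\subset\R^n$ of side $2^{-s}$, $s\ge5$, satisfies
\begin{equation}\label{frost}
\nu(q)\le C\varepsilon_G(s)\,s^{-1/2}\,2^{-ds}.
\end{equation}
In particular $\nu$ gives mass at most $Cr^{d}$ to each ball of radius $r$.

\subsection{Refinement of coverings}
An \emph{$(s,a,p)$-cover} is a family of at most $a2^{ds}$ dyadic cubes of side $2^{-s}$ in $\R^n$ whose union has $\nu$-measure at least $p$. One may think of $a$ as the area of a hypersurface which approximates a portion $p$ of $K$ to within $2^{-s}$. By \eqref{frost},
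\begin{equation}\label{area}
\text{if an $(s,a,\tfrac14)$-cover exists and $s\ge5$, then }s\le Ca^2\varepsilon_G(s)^2.
\end{equation}
The next lemma is the key step. Counting zeros along lines by Jensen's formula is an idea of Donnelly and Fefferman \cite{DF}. What matters here is the gain $1/s$.

\begin{lemma}\label{refine}
There are integers $C_2\ge s_0\ge5$ and a constant $C$ with the following property. Let $N\ge1$, and let $s,s'$ be integers with
\[
s_0\le s\le s',\qquad C_2N\le s'\le M(N)/2.
\]
If an $(s,a,p)$-cover exists, then an $\big(s',\,Ca(1+N/s),\,p-\frac14\big)$-cover exists.
\end{lemma}

\begin{proof}
Let $\rho=2^{-s'}$. Since $M(N)>s'\log4$, there is $U\in\cU(N)$ with $|U|\le\rho^2$ on $K$.

\emph{Step 1. The gradient is not small on most of $K$.} We have $\rho^2\le e^{-N}/2$ and $\sup_{\bB_1}|U|\ge e^{-N}$, so $\sup_{\bB_1}|\nabla U|\ge e^{-N}/4$. Let
\[
W=\{X\in K:\ |\nabla U(X)|<e^{-C_1N}\}.
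\]
If $\nu(W)>\frac14$, then the $(n-1)$-dimensional content of $W$ is at least a fixed constant, and \eqref{grad} gives $e^{-N}/4\le Ce^{-\theta C_1N}$. We fix $C_1\ge1$ so large that this is false for all $N\ge1$. Then $S=K\setminus W$ satisfies $\nu(S)\ge\frac34$.

It now suffices to show that, for each dyadic cube $q$ of side $2^{-s}$, the set $S\cap q$ meets at most $C(1+N/s)2^{d(s'-s)}$ dyadic cubes of side $\rho$. Write $S\cap q=\bigcup_{i=1}^nS_i$, where $|\partial_iU|\ge|\nabla U|/\sqrt n$ on $S_i$. Fix $i$, and divide $q$ into $2^{d(s'-s)}$ columns parallel to $e_i$, with cross-sections of side $\rho$. Fix a column, and let $\ell$ be the line through its axis.

\emph{Step 2. Each point $X$ of $S_i$ in the column is close to a zero on $\ell$.} Put $g=|\nabla U(X)|\ge e^{-C_1N}$. By taking $C_2$ large we make $\rho/g$ as small as we wish. The second derivatives of $U$ are bounded, so
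\[
|\nabla U|\le2g,\qquad|\partial_iU|\ge\frac g{2\sqrt n}\qquad\text{on the ball of radius $7n\rho$ about }X.
\]
At the projection $X^*$ of $X$ onto $\ell$ we have $|U(X^*)|\le\rho^2+2\sqrt n\,g\rho\le3\sqrt n\,g\rho$. Hence $U$ has a zero $Z\in\ell$ with $|Z-X^*|\le6n\rho$. It satisfies $|Z-X|\le7n\rho$ and $|\partial_iU(Z)|\ge e^{-C_1N}/(2\sqrt n)$.

\emph{Step 3. Counting these zeros.} Fix one of them, $Z_0$. The others lie within distance $13n2^{-s}$ of $Z_0$. The function $U(Z_0+\zeta e_i)/\zeta$ is holomorphic and bounded by $C$ for $|\zeta|\le r_0$. Its modulus at $0$ is at least $e^{-C_1N}/(2\sqrt n)$. By Jensen's formula, its number of zeros in $|\zeta|\le13n2^{-s}$ is at most
\[
\frac{CN}{\log\big(r_02^s/(13n)\big)}\le\frac{C'N}s,
\]
provided $s_0$ is large. So the part of $S_i$ in the column lies in $1+C'N/s$ balls of radius $7n\rho$. Summing over the columns and over $i$ completes the proof.
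\end{proof}

\subsection{Proof of Proposition \ref{smallness}}
Since $K$ is bounded, an $(s_0,C,1)$-cover exists. By Lemma \ref{refine},
\begin{equation}\label{crude}
\text{an $(s',CN,\tfrac34)$-cover exists for each integer $s'\in[C_2N,M(N)/2]$.}
\end{equation}
By \eqref{area}, all such $s'$ are at most $CN^2$. Hence $M(N)<\infty$.

Choose $j_0$ with $2^{j_0/2}\ge C_2$, and let $j\ge j_0$. The integers $\sigma_k=\lfloor M(2^k)/2\rfloor$ are nondecreasing in $k$. Call $k\ge j$ \emph{exceptional} if $\sigma_k\ge2^{3k/2}$. The other indices contribute at most $C2^{-j/2}$ to \eqref{sum}. If $k$ is exceptional, then the pair $N=2^k$, $s'=\sigma_k$ satisfies $C_2N\le s'\le M(N)/2$.

Let $l_1$ be the first exceptional index, and let $l_{i+1}$ be the first exceptional index greater than $3l_i/2$. This sequence may be finite or empty. Every exceptional index lies in one of the blocks $[l_i,3l_i/2]$.

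We claim that for each $i$ there is a $(\sigma_{l_i},a_i,\frac12)$-cover with
\begin{equation}\label{gain}
a_1=C2^{l_1},\qquad a_i=C2^{l_i}2^{-l_{i-1}/2}\quad(i\ge2).
\end{equation}
For $i=1$ this is \eqref{crude}. For $i\ge2$, take the $(\sigma_{l_{i-1}},C2^{l_{i-1}},\frac34)$-cover given by \eqref{crude}, and refine it by Lemma \ref{refine} with $N=2^{l_i}$. The new size parameter is at most
\[
C2^{l_{i-1}}\big(1+2^{l_i}2^{-3l_{i-1}/2}\big)\le2C\,2^{l_i}2^{-l_{i-1}/2},
\]
because $l_i>3l_{i-1}/2$. This proves the claim.

Now let $k\in[l_i,3l_i/2]$ be exceptional. Then $2^k\le\sigma_{l_i}\le\sigma_k$. Refining once more, with $N=2^k$, gives a $(\sigma_k,Ca_i,\frac14)$-cover. Since $\sigma_k\ge2^j$, \eqref{area} yields $M(2^k)\le Ca_i^2\varepsilon_G(2^j)^2$. By \eqref{gain}, the exceptional indices contribute at most
\[
C\varepsilon_G(2^j)^2\sum_i4^{-l_i}a_i^2\le C\varepsilon_G(2^j)^2\Big(1+\sum_{i\ge2}2^{-l_{i-1}}\Big)\le C\varepsilon_G(2^j)^2.\qquad\qed
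\]

\section{Low-frequency inequality and observability on bounded domains}

\subsection{From the cylinder to the heat equation}
We keep the setting of Section \ref{sec3}. The passage from parabolic to elliptic equations by a series in the time derivatives goes back to Landis and Oleinik \cite{LO} and Lin \cite{Lin}.

\begin{lemma}\label{local}
Let $N\ge1$ and $m\ge M(8N)+N$. Let $f\in C^\infty(B_4)$ be real, with
\begin{equation}\label{good}
\sup_{B_4}|P^jf|\le e^NN^{2j}\sup_{B_1}|f|\qquad\text{for all }j\ge0.
\end{equation}
Put $v(t,x)=\sum_{j\ge0}(-t)^jP^jf(x)/j!$. Then, with an absolute constant $C$,
\[
\sup_{B_1}|f|\le e^{Cm}\int_0^{m/N^2}\sup_{x\in E}|v(t,x)|\,\d t.
\]
\end{lemma}

\begin{proof}
We may assume $\sup_{B_1}|f|=1$. The function
\[
U(x,y)=\sum_{j\ge0}\frac{y^{2j}}{(2j)!}P^jf(x)
\]
solves \eqref{ell}, equals $f$ at $y=0$, and is bounded by $e^{5N}$ on $\bB_4$. Hence $e^{-5N}U\in\cU(8N)$, and
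\begin{equation}\label{lower}
\sup_K|U|\ge e^{-m}.
\end{equation}

We recall that there are absolute constants $C$ and $\theta\in(0,1)$ such that every entire function $g$ satisfies
\begin{equation}\label{two}
\sup_{|\zeta|\le1}|g|\le C\Big(\int_0^1|g|\Big)^\theta\Big(\sup_{|\zeta|\le4}|g|\Big)^{1-\theta}.
\end{equation}
Indeed, if $\sup_{|\zeta|\le4}|g|=1$, then $|g'|\le1$ on $[0,1]$, so $\sup_{[0,1]}|g|\le2(\int_0^1|g|)^{1/2}$. The two-constants theorem in the disc slit along $[0,1]$ now gives \eqref{two}.

Let $\tau=m/N^2$, so that $1/\tau\le N\le m$, and let $I=\int_0^\tau\sup_E|v(t,\cdot)|\,\d t$. For $x\in E$, the function $g(\zeta)=v(\tau\zeta,x)$ is entire. It is bounded by $e^{5m}$ for $|\zeta|\le4$, and $\int_0^1|g|\le mI$. By Cauchy's inequalities and \eqref{two},
\[
|P^jf(x)|=\tau^{-j}|g^{(j)}(0)|\le j!\,\tau^{-j}\cdot C(mI)^\theta e^{5m}.
\]
Since $j!/(2j)!\le1/j!$, it follows that $\sup_K|U|\le Ce^{1/\tau}(mI)^\theta e^{5m}\le C(mI)^\theta e^{6m}$. Comparison with \eqref{lower} gives $1\le e^{Cm}I$.
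\end{proof}

\subsection{The iteration}
The next lemma is a variant of the argument in \cite{DM,HWW}. In it, $P$ is any nonnegative self-adjoint operator and $\Pi_k=\mathbf 1_{[0,4^k]}(P)$.

\begin{lemma}\label{iter}
Let $\cO$ be a seminorm with $\cO(e^{-tP}f)\le C_0t^{-d}\|f\|$ for $0<t\le1$. There is $k_1=k_1(d,C_0)$ with the following property. Let $k\ge k_1$, and suppose that for all $j\ge k$ there is $\tau_j\ge2^{-j}$ such that
\begin{equation}\label{low}
\|f\|\le e^{4^j\tau_j}\int_0^{\tau_j}\cO(e^{-tP}f)\,\d t\qquad\text{for all }f\in\Ran\Pi_j.
\end{equation}
If $17\sum_{j\ge k}\tau_j\le\min\{T,1\}$, then $\|e^{-TP}f\|\le e^{4^k}\int_0^T\cO(e^{-tP}f)\,\d t$ for all $f$.
\end{lemma}

\begin{proof}
Put $m_j=4^j\tau_j\ge2^j$ and
\[
t_j=\sum_{i\ge j}(\tau_i+16\tau_{i+1}),\qquad t_j'=t_j-\tau_j=t_{j+1}+16\tau_{j+1}.
\]
Then $t_k\le\min\{T,1\}$. Let $u(t)=e^{-tP}f$ and $w=(1-\Pi_j)u$. We have $\|w(t)\|\le e^{-2m_{j+1}}\|u(t_{j+1})\|$ for $t\ge t_{j+1}+8\tau_{j+1}$. Applying the smoothing estimate over the time $8\tau_{j+1}\ge2^{-j}$, we obtain
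\[
\cO(w(t))\le C_02^{jd}e^{-2m_{j+1}}\|u(t_{j+1})\|\qquad\text{for }t\ge t_j'.
\]
We apply \eqref{low} to $\Pi_ju(t_j')$ and use $\|u(t_j)\|\le\|u(t_j')\|$. This gives
\[
e^{-m_j}\|u(t_j)\|\le\int_{t_j'}^{t_j}\cO(u(t))\,\d t+(1+C_02^{jd})e^{-2m_{j+1}}\|u(t_{j+1})\|.
\]
Choose $k_1$ so that $1+C_02^{jd}\le e^{2^{j+1}}$ for $j\ge k_1$. Then the last term is at most $e^{-m_{j+1}}\|u(t_{j+1})\|$, and the sum over $j\ge k$ telescopes. We get $e^{-m_k}\|u(t_k)\|\le\int_0^T\cO(u(t))\,\d t$. Finally $\|u(T)\|\le\|u(t_k)\|$ and $m_k\le4^k$.
\end{proof}

\subsection{Proof of Theorem \ref{main} $(i)$ and $(ii)$}
By countable subadditivity, there are $x_0$ and $r$ with $\overline{B(x_0,4r)}\subset\Omega$ and $c_G(E\cap B(x_0,r/2))>0$. Solutions are continuous in $\Omega$ for $t>0$, so we may replace $E$ by the closure of this intersection. After a translation and a parabolic rescaling, $x_0=0$ and $r=1$. We are then in the setting of Section \ref{sec3}. Put $\cO(f)=\sup_E|f|$.

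We have $\|e^{-tP}\|_{L^2\to L^\infty}\le Ct^{-d/4}$ \cite{Da}. This gives the smoothing hypothesis of Lemma \ref{iter}. With $t=4^{-k}$ it also gives $\|g\|_{L^\infty}\le C2^{kd/2}\|g\|_{L^2}$ for $g\in\Ran\Pi_k$. Hence, by \eqref{LR}, every $f\in\Ran\Pi_k$ satisfies
\[
\sup_\Omega|P^jf|\le C2^{kd/2}4^{kj}\|f\|_{L^2}\le e^{C2^k}4^{kj}\sup_{B_1}|f|.
\]
So \eqref{good} holds with $N=2^{k+b}$, for a fixed integer $b\ge0$, and $v=e^{-tP}f$. By Lemma \ref{local} and \eqref{LR}, the inequality \eqref{low} holds with
\[
\tau_k=C4^{-k}\big(M(2^{k+b+3})+2^{k+b}\big).
\]
By Proposition \ref{smallness}, for all large $k$,
\begin{equation}\label{tail}
\sum_{j\ge k}\tau_j\le C\big(\varepsilon_G(2^k)^2+2^{-k/2}\big)<\infty.
\end{equation}
The tails of a convergent series tend to zero. Hence Lemma \ref{iter} applies for every $T>0$, which proves $(i)$.

In $(ii)$, cover the given compact set by finitely many balls $B(x_0,r/2)$ as above. One of them carries a fixed fraction of $c_G(E)$, so all constants are uniform in $E$. As $\kappa(G)=0$, the right side of \eqref{tail} tends to zero. Thus $k$, and with it the constant $e^{4^k}$, can be chosen independently of $E$. \qed

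\begin{remark}
Analyticity of $A$ entered only through Proposition \ref{smallness}. Suppose that $A$ is merely Lipschitz, that \eqref{LR} holds, and that $E$ has Hausdorff dimension greater than $d-1$. After localization, $K$ has positive $(n-1+\delta)$-dimensional content for some $\delta>0$. By \cite[Theorem 2.1]{LM}, we then have $\sup_{\bB_1}|U|\le C(\sup_K|U|)^\theta$ for $U\in\cU(N)$, so $M(N)\le CN$. The proof above, with \eqref{ell} understood weakly, shows that $E$ is observable at every time. In \cite{BM} the dimension of $E$ had to be close to $d$.
\end{remark}

\section{Optimality of the gauge}

The set in Theorem \ref{main} $(iii)$ will be an intersection of thin neighborhoods of nodal sets. On an interval, this is the idea of the example in \cite{HWW}. In a general domain we need to know that nodal sets are well spread inside each small cube.

\subsection{Measures on nodal sets}
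The first lemma is essentially \cite[Proposition 5.11]{DF}. We include a proof of the form we use.

\begin{lemma}\label{DFlem}
For $a,\eta>0$ there is $\Lambda=\Lambda(d,a,\eta)$ with the following property. Let $N\ge\Lambda$, and let $\psi$ be holomorphic in $\{z\in\C^d:|z|<20\}$ with $|\psi|\le1$ and $\sup_{B_1}|\psi|\ge e^{-N}$. Then
\[
\sup_{B(x,a/N)}|\psi|\le\Lambda|\psi(x)|
\]
for all $x\in B_1$ outside a set of measure at most $\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1. One variable.} Let $g$ be holomorphic for $|\zeta|\le12$, with $|g|\le1$ and $|g(0)|\ge e^{-N'}$, $N'\ge1$. Write $g=g_0\prod_{i=1}^p(\zeta-\zeta_i)$, where the $\zeta_i$ are the zeros in $|\zeta|\le6$. By Jensen's formula $p\le CN'$. By Landau's lemma \cite[\S3.9]{Ti}, $|g_0'/g_0|\le CN'$ for $|\zeta|\le3$.

Let $t>0$. For real $\xi$ outside a set of measure $Cp/t$ we have
\[
\Big|\sum_i\frac1{\xi-\zeta_i}\Big|\le t,\qquad\sum_i\frac1{|\xi-\zeta_i|^2}\le t^2.
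\]
The first bound is the weak-type inequality of \cite{MF}. For the second, apply the Hardy--Littlewood maximal inequality to the counting measure of the points $\operatorname{Re}\zeta_i$. It shows that, outside such a set, the $i$-th nearest zero is at distance at least $2i/t$ from $\xi$. Since $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$, for these $\xi$ with $|\xi|\le2$ and all complex $|\zeta|\le1$,
\begin{equation}\label{onevar}
|g(\xi+\zeta)|\le|g(\xi)|\exp\big((CN'+t)|\zeta|+t^2|\zeta|^2\big).
\end{equation}

\emph{Step 2. Several variables.} By the Remez inequality for analytic functions (see \cite{Br}), there is $C_\eta\ge1$ such that $Y=\{x\in B_1:|\psi(x)|\ge e^{-C_\eta N}\}$ satisfies $|B_1\setminus Y|\le\eta/2$. Let $a'>0$, and fix a unit vector $\omega\in\R^d$. Apply \eqref{onevar} on each line of direction $\omega$ that meets $Y$, with origin in $Y$, with $N'=C_\eta N$, and with $t$ a large multiple of $N$. We find $\Lambda'=\Lambda'(d,a',\eta)$ such that, if $N\ge a'$,
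\[
\sup_{\zeta\in\C,\ |\zeta|\le a'/N}|\psi(x+\zeta\omega)|\le\Lambda'|\psi(x)|
\]
for all $x\in Y$ outside a set of measure $\eta/4$. By Fubini's theorem, each $x\in Y$ outside a set of measure $\eta/2$ satisfies this for at least half of the directions $\omega$.

Fix such an $x$, and let $\psi_j$ be the homogeneous part of degree $j$ in the Taylor series of $\psi$ at $x$. By Cauchy's inequalities and homogeneity, $|\psi_j|\le\Lambda'(N/a')^j|\psi(x)|$ on half of $B_1$. By the Remez inequality for polynomials \cite{BG}, the same bound holds on all of $B_1$ with an extra factor $C_d^j$. Take $a'=2C_da$ and sum the series.
\end{proof}

Fix a closed dyadic cube $K_0\subset\Omega$. Below, $\phi$ is a real $L^2$-normalized eigenfunction with $P\phi=\lambda\phi$ and $\lambda\ge1$. The function $e^{\sqrt\lambda y}\phi(x)$ solves the equation in \eqref{ell} on $\Omega\times\R$. By interior analyticity, $\phi$ extends holomorphically to a complex neighborhood of $K_0$ independent of $\lambda$, where
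\begin{equation}\label{ext}
|\phi|+|\nabla\phi|\le e^{C\sqrt\lambda}.
\end{equation}

\begin{lemma}\label{nodal}
There is $\ell_0>0$ with the following property. For each dyadic cube $q\subset K_0$ of side $\ell\le\ell_0$ there is $C_q$ such that, if $\lambda\ge C_q$, then $q\cap\{\phi=0\}$ carries a probability measure $\sigma_q$ with
\[
\sigma_q(Q)\le\max\big\{2(r/\ell)^d,\ C_q\lambda^{-1/2}r^{d-1}\big\}
\]
for every dyadic cube $Q$ of side $r\le\ell$.
\end{lemma}

\begin{proof}
Let $\delta=a\lambda^{-1/2}$, where $a$ depends only on $A$ and $K_0$ and is fixed below. We take $\lambda$ large. By \eqref{LR}, $\sup_q|\phi|\ge e^{-C_q\sqrt\lambda}$. If $\ell_0$ is small, then by \eqref{ext} we may apply Lemma \ref{DFlem}, after rescaling, with $N=C_q\sqrt\lambda$. Hence
\begin{equation}\label{doub}
\sup_{B(x,2\delta)}|\phi|\le C_q|\phi(x)|
\end{equation}
on three quarters of $q$. Divide $q$ into dyadic cubes of side $\rho\in[16d\delta,32d\delta)$. The points within $2\delta$ of their boundaries fill at most a quarter of $q$. So at least half of these cubes contain a ball $B(x,2\delta)$ satisfying \eqref{doub}. Call them good.

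Fix such a ball. By analyticity $\phi(x)\ne0$. Put $\psi(\xi)=\phi(x+\delta\xi)/\phi(x)$ and $A_\delta(\xi)=A(x+\delta\xi)$. Then
\[
\dv(A_\delta\nabla\psi)+a^2\psi=0,\qquad\psi(0)=1,\qquad|\psi|\le C_q\ \text{ on }B_2.
\]
Hence $|\nabla\psi|\le C_q$ on $B_{3/2}$. The $C^2$ function $\chi=(1-|\xi|^2)_+^3$ satisfies, on $B_1$,
\[
\dv(A_\delta\nabla\chi)\ge c(1-|\xi|^2)|\xi|^2-C(1-|\xi|^2)^2\ge-C_3\chi .
\]
Here $C_3$ is independent of $\delta\le1$. Fix $a^2=C_3+1$. Then $w=\dv(A_\delta\nabla\chi)+a^2\chi$ is supported in $\overline{B_1}$, satisfies $\chi\le w\le C$, and $\int\psi w=0$. Since $\psi\ge\frac12$ on a ball of radius $c_q$ about $0$, it follows that $\inf_{B_1}\psi\le-c_q$ for a smaller $c_q>0$.

Thus $B(x,2\delta)$ contains two balls of equal radius $c_q\delta$ on which $\phi$ has opposite signs. Let $e$ be the vector from the first center to the second. Let $D$ be the equatorial disc of the first ball orthogonal to $e$ (a point if $d=1$). Send $\xi\in D$ to the first zero of $\phi$ on the segment $[\xi,\xi+e]$. The image of normalized surface measure on $D$ is a probability measure on the nodal set. Projecting along $e$, we see that it gives mass at most $C_q(r/\delta)^{d-1}$ to each cube of side $r$.

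Let $\sigma_q$ be the average of these measures, one for each good cube. Each cube of side $\rho$ has mass at most $2(\rho/\ell)^d$, which gives the first bound for $r\ge\rho$. For $r<\rho$ we get $\sigma_q(Q)\le C_q(\rho/\ell)^d(r/\delta)^{d-1}$, which gives the second.
\end{proof}

\subsection{Proof of Theorem \ref{main} $(iii)$}
Write $G(r)=r^{d-1}h(r)$. By regularity and $\kappa(G)=\infty$, the sequence $\sqrt s\,h(2^{-s})$ is unbounded. Also $G(r)/r^d$ increases to $\infty$ as $r$ decreases to $0$. Take $K_0$ inside the given ball, with side $r_1$ so small that the regularity conditions hold on $(0,r_1]$. Put $C_0=1/G(r_1)$.

Call a probability measure $\mu$ on $K_0$ \emph{admissible} if it has a density which is constant on the dyadic cubes of some generation, and if $\mu(Q)\le C_0G(r)$ for every dyadic cube $Q$ of side $r$. Normalized Lebesgue measure on $K_0$ is admissible.

\emph{Claim. Let $\mu$ be admissible and $k\ge1$. There are an admissible $\mu'$ with $\supp\mu'\subset\supp\mu$, and an eigenfunction $\phi$ with arbitrarily large eigenvalue $\lambda$, such that $|\phi|\le e^{-k\lambda}$ on $\supp\mu'$.}

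Let $D$ bound the density of $\mu$. Choose a dyadic number $\ell\le\min\{\ell_0,r_1\}$ such that the density is constant on dyadic cubes of side $\ell$, and such that $2Dr^d\le C_0G(r)$ for $r\le\ell$. For an eigenfunction with large $\lambda$, put $\sigma=\sum_q\mu(q)\sigma_q$, where $q$ runs over the finitely many dyadic cubes of side $\ell$ in $K_0$. Then $\sigma$ agrees with $\mu$ on dyadic cubes of side at least $\ell$. On a dyadic cube $Q$ of side $r\le\ell$,
\begin{equation}\label{sig}
\sigma(Q)\le\max\big\{C_0G(r),\ C'\lambda^{-1/2}r^{d-1}\big\},
\end{equation}
with $C'$ independent of the eigenfunction.

By the min-max principle, the $j$-th eigenvalue of $P$ is comparable to $j^{2/d}$. Hence, for a fixed $c>0$ and all large $s$, there is an eigenvalue $\lambda\in[cs/k,\,s/(4k)]$. Take the integer $s$ large, and with $\sqrt s\,h(2^{-s})$ so large that $C'\lambda^{-1/2}\le C_0h(2^{-s})$. Since $h$ is nondecreasing, \eqref{sig} gives $\sigma(Q)\le C_0G(r)$ for all dyadic $r\ge2^{-s}$.

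Define $\mu'$ by spreading the mass $\sigma(Q)$ uniformly over $Q$, for each dyadic cube $Q$ of side $2^{-s}$. As $G(r)/r^d$ is nonincreasing, $\mu'$ is admissible. Its support lies in $\supp\mu$, and within $\sqrt d\,2^{-s}$ of $K_0\cap\{\phi=0\}$. By \eqref{ext}, on this support $|\phi|\le\sqrt d\,2^{-4k\lambda}e^{C\sqrt\lambda}\le e^{-k\lambda}$. The claim is proved.

By induction we obtain admissible measures $\mu_k$ with decreasing supports, and eigenfunctions $\phi_k$ with strictly increasing eigenvalues $\lambda_k\ge k$. On the compact set $E=\bigcap_k\supp\mu_k$ we have
\begin{equation}\label{tiny}
\sup_E|\phi_k|\le e^{-k\lambda_k}.
\end{equation}
A weak limit of a subsequence of $(\mu_k)$ is a probability measure on $E$. It gives mass at most $CG(\diam B)$ to every open ball $B$, so $c_G(E)>0$. Finally, \eqref{obs} applied to $u=e^{-\lambda_kt}\phi_k$ would give $e^{-\lambda_kT}\le C_{obs}Te^{-k\lambda_k}$. For every $T$ this is false when $k$ is large. \qed

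\section{The whole space}

In this section $P=-\Delta$ on $\R^d$. Changing the mesh of the grid changes $\cO_E$ by at most a constant factor. By scaling, we may therefore give $L$ any convenient value. By Sobolev's inequality,
\begin{equation}\label{sob}
\sum_{z\in\Gamma}\sup_{B(z,4)}|g|^2\le C\|g\|_{W^{d,2}(\R^d)}^2,\qquad\Gamma=d^{-1/2}\Z^d.
\end{equation}
In particular $\cO_E(g)\le C\|g\|_{W^{d,2}}$, so $\cO_E$ satisfies the smoothing hypothesis of Lemma \ref{iter}.

\subsection{Proof of Theorem \ref{whole} $(i)$}
Take $L=d^{-1/2}$. For $z\in\Gamma$, let $E_z$ be the closure of $E\cap\overline{B(z,1/2)}$. Then $c_G(E_z)\ge\gamma$. Let $k$ be large and $N=2^{k+1}$. By Proposition \ref{smallness}, the number
\[
m=C\big(4^k\varepsilon_G(2^k)^2+2^{3k/2}\big)
\]
is allowed in Lemma \ref{local} for all the sets $E_z-z$ at once.

Let $f\in\Ran\Pi_k$. Following Kovrijkine \cite{Ko}, call $z\in\Gamma$ good if $f(z+\cdot)$ satisfies \eqref{good}, and bad otherwise. By \eqref{sob},
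\[
\sum_{z\text{ bad}}\sup_{B(z,1)}|f|^2\le Ce^{-2N}\sum_{j\ge0}N^{-4j}\|P^jf\|^2_{W^{d,2}}\le C4^{kd}e^{-2N}\|f\|_{L^2}^2.
\]
The balls $B(z,1)$ cover $\R^d$. So for large $k$, Lemma \ref{local} and Minkowski's inequality give
\[
\|f\|_{L^2}\le C\Big(\sum_{z\text{ good}}\sup_{B(z,1)}|f|^2\Big)^{1/2}\le e^{Cm}\int_0^{m/N^2}\cO_E(e^{t\Delta}f)\,\d t.
\]
This is \eqref{low} with $\tau_k=C(\varepsilon_G(2^k)^2+2^{-k/2})$. These numbers are summable by assumption, and Lemma \ref{iter} completes the proof. \qed

\subsection{Proof of Theorem \ref{whole} $(ii)$}
Take $L=1$, and let $u=e^{t\Delta}f$. By starting at time $T/2$, we may assume that $f$ is smooth and bounded. For $z\in\Z$ choose $a\in E\cap Q(z-2)$ and $b\in E\cap Q(z+2)$. On $(a,b)$ write $u=w+v$, where $w$ solves the Dirichlet problem with initial value $f$. Then $v$ has zero initial value and boundary values $u(t,a)$, $u(t,b)$.

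The Poisson kernel of the half-line, $\xi(4\pi t^3)^{-1/2}e^{-\xi^2/(4t)}$, is bounded for $\xi\ge1$, $t>0$. By the maximum principle,
\[
\sup_{[0,T]\times Q(z)}|v|\le C\int_0^T\big(|u(t,a)|+|u(t,b)|\big)\,\d t.
\]
Since $3\le b-a\le5$, rescaling $(a,b)$ to $(0,1)$ sends $E\cap Q(z)$ to a subset of $[\frac15,\frac45]$ of content at least $c\gamma$. Theorem \ref{main} $(ii)$ gives
\[
\|w(T)\|_{L^2(a,b)}\le C\int_0^T\sup_{E\cap Q(z)}|w(t,\cdot)|\,\d t,
\]
with $C$ independent of $z$. The two estimates yield
\[
\|u(T)\|_{L^2(Q(z))}\le C\sum_{|z'-z|\le2}\int_0^T\sup_{E\cap Q(z')}|u(t,\cdot)|\,\d t.
\]
Take the $\ell^2$ norm in $z$ and use Minkowski's inequality. \qed

\subsection{Proof of Theorem \ref{whole} $(iii)$}
Fix $T>0$, and write $G(r)=r^{d-1}h(r)$. Choose $r_k\to0$ with $h(r_k)\ge c(\log\frac1{r_k})^{-1/2}$. Let $N_k$ be the largest integer with $r_k\le e^{-(T+1)\pi^2N_k^2}$. For large $k$ we have $N_kh(r_k)\ge c_T>0$. Put
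\[
E_k=\{x\in\R^d:\ \operatorname{dist}(x_1,N_k^{-1}\Z)\le r_k\}.
\]
Let $Q$ be a unit cube, and let $\mu$ be normalized Lebesgue measure on $E_k\cap Q$. A ball $B$ of diameter $r$ satisfies
\[
\mu(B)\le C\cdot\begin{cases}r^d/(N_kr_k),&r\le r_k,\\ r^{d-1}/N_k,&r_k\le r\le1/N_k,\\ \min\{r^d,1\},&r\ge1/N_k.\end{cases}
\]
By regularity, each bound is at most $CG(r)$. Hence $c_G(E_k\cap Q)\ge\gamma$, with $\gamma>0$ independent of $k$ and $Q$.

Let $\varphi\in C_c^\infty(B_1)$ with $\|\varphi\|_{L^2}=1$, and put $f_{k,R}(x)=R^{-d/2}\varphi(x/R)\sin(\pi N_kx_1)$. Fix $k$. By Duhamel's formula,
\[
\sup_{0\le t\le T}\big\|e^{t\Delta}f_{k,R}-e^{-\pi^2N_k^2t}f_{k,R}\big\|_{W^{d,2}}\to0\qquad\text{as }R\to\infty.
\]
Moreover $\|f_{k,R}\|^2_{L^2}\to\frac12$, and $|\sin(\pi N_kx_1)|\le\pi N_kr_k$ on $E_k$. So we can fix $R=R_k$ such that, for every set $E$ which agrees with $E_k$ in $B_{R_k}$,
\begin{equation}\label{ratio}
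\frac{\int_0^T\cO_E(e^{t\Delta}f_{k,R_k})\,\d t}{\|e^{T\Delta}f_{k,R_k}\|_{L^2}}\le CTN_kr_ke^{\pi^2N_k^2T}\le CTN_ke^{-\pi^2N_k^2}.
\end{equation}
Choose $z_k\in\Z^d$ so that the balls $B(z_k,R_k)$ are at mutual distances greater than $\sqrt d$. Let $E$ agree with $z_k+E_k$ in $B(z_k,R_k)$, and let it contain every point outside these balls. Then $E$ is closed. It is $G$-thick, because each unit cube meets at most one of the balls. By \eqref{ratio}, the functions $f_{k,R_k}(\cdot-z_k)$ violate \eqref{obsR} as $k\to\infty$. \qed

\begin{remark}\label{nonuniform}
Let $d=1$, $\Omega=(0,1)$, $A=1$ and $G=F_*$. By the computation above, the contents of the sets $E_k\cap[\frac14,\frac34]$ are bounded below. The initial values $\sin(\pi N_kx)$ show that their observability constants at time $T$ tend to infinity. So Theorem \ref{main} $(ii)$ does not extend to the endpoint.
\end{remark}

\section{Application to control}

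We finish with the dual statement, in the spirit of \cite{BM,HWW}. Let $E\subset\Omega$ be compact, and let $\eta$ be a finite signed measure with compact support in $[0,T)\times E$. The solution of $\partial_ty+Py=\eta$, $y(0)=y_0$, is defined at time $T$ by
\begin{equation}\label{dual}
\langle y(T),f\rangle=\langle y_0,e^{-TP}f\rangle+\int(e^{-(T-t)P}f)(x)\,\d\eta(t,x),\qquad f\in L^2(\Omega).
\end{equation}
We say that $E$ is a \emph{control set at time $T$} if for every $y_0\in L^2(\Omega)$ some such $\eta$ gives $y(T)=0$.

\begin{corollary}
Let $G$ be regular and $T>0$. Every compact set $E\subset\Omega$ with $c_G(E)>0$ is a control set at time $T$ if and only if $\kappa(G)<\infty$.
\end{corollary}

\begin{proof}
Let $\kappa(G)<\infty$. Theorem \ref{main} $(i)$, used on $[T/2,T]$, gives
\[
|\langle y_0,e^{-TP}f\rangle|\le C\|y_0\|_{L^2}\sup_{(t,x)\in[0,T/2]\times E}|(e^{-(T-t)P}f)(x)|.
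\]
By the Hahn--Banach and Riesz theorems, there is a measure $\eta$ on $[0,T/2]\times E$ for which the right side of \eqref{dual} vanishes for all $f$.

Let $\kappa(G)=\infty$. Take $E$ and $\phi_k$ as in \eqref{tiny}, and let $y_0=\sum_kk^{-1}\phi_k$. If $y(T)=0$, then \eqref{dual} with $f=\phi_k$ gives $k^{-1}e^{-\lambda_kT}\le\|\eta\|e^{-k\lambda_k}$. This is false for large $k$.
\end{proof}

\end{document}
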